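\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{Rank Guarantees for Relaxed Schedulers\\ under Arbitrary Priorities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Work bounds for algorithms driven by a relaxed scheduler assume that the scheduler returns tasks of nearly top priority. The standard such scheduler is the MultiQueue, which inserts into a random one of $q$ queues and deletes from the better of two random queues. Its expected rank error is known to be $O(q)$ when keys arrive in increasing order, and it has been conjectured to behave similarly on all operation sequences.

We disprove this conjecture. There is a fixed sequence of at most $T$ operations whose last deletion has rank error $\Omega(q^{2/3}T^{1/3}+\sqrt T)$ with constant probability. We also prove an upper bound of $O(\sqrt{qT})$ for all fixed sequences. Thus, for each $q\ge2$, the worst-case expected rank error grows as $\Theta(\sqrt T)$, which is no better than with a single choice. Polynomial growth persists for any constant number of choices, and when the sampled queues are distinct.

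We then repair the MultiQueue by letting the two sampled queues exchange a few elements. The new scheduler touches two random queues per operation, takes logarithmic expected amortized time, and has expected rank error $O(q)$ with an exponential tail at every step, even against an adaptive adversary that sees its whole state. As an application, we obtain a work bound for relaxed Dijkstra that makes no assumption on the quality of the scheduler.
\end{abstract}

\section{Introduction}

Many algorithms repeatedly take the most urgent task from a priority queue, execute it, and insert the tasks it creates. A common way to parallelize them is to use a \emph{relaxed} scheduler, which avoids contention by returning a task that is only close to the top. Its quality is measured by the \emph{rank error}, the number of stored tasks that are more urgent than the one returned.

Alistarh, Koval and Nadiradze~\cite{AKN} showed that relaxation can be cheap. If the scheduler is $k$-relaxed, meaning that it is fair and has rank errors below $k$, then incremental sorting and Delaunay triangulation waste $O(\mathrm{poly}(k)\log n)$ steps. Dijkstra's single-source shortest-paths (SSSP) algorithm wastes $O(k^2d_{\max}/w_{\min})$ steps, where $d_{\max}$ is the largest distance and $w_{\min}$ the smallest edge weight. Results of the same kind are known for greedy algorithms~\cite{ABKN} and branch-and-bound~\cite{WS}.

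The main scheduler to which these results are meant to apply is the \emph{MultiQueue}~\cite{RSD}. It keeps $q$ sequential priority queues, inserts into a random one, and deletes the smaller of the minima of two random ones. Its expected rank error is $O(q)$, however long it runs~\cite{AKLN,WW}. However, the proofs of this fact exclude insertions of keys smaller than a key already deleted, and an algorithm that creates tasks as it runs will typically make such insertions. Walzer and Williams~\cite{WW} suggest that the restricted setting is the worst case, because fresh small keys mask any accumulated imbalance. Williams and Sanders~\cite{WS} state the general analysis as an open problem, and record the conjecture that the elements remain nearly uniformly distributed under arbitrary operation sequences.

We show that this is false, and that a very simple workload refutes it: repeatedly insert a new smallest key and then delete, and finish with a run of deletions. With at most $T$ operations, where $T/q$ exceeds a constant, the last deletion has rank error
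\[
\Omega\big(q^{2/3}T^{1/3}+\sqrt T\big)
\]
with constant probability (Theorem~\ref{thm:lower}). For example, $q^4$ operations suffice for an error of $\Omega(q^2)$. The sequence is fixed in advance and involves no concurrency. Sampling $d>2$ queues, or forcing the samples to be distinct, still leaves an error of $\Omega(q(T/q)^\kappa)$, where $\kappa>0$ depends only on $d$. Conversely, the expected rank error on any fixed sequence is $O(\sqrt{qT})$, even with one choice (Theorem~\ref{thm:upper}). For fixed $q$, the worst case of the standard MultiQueue is therefore $\Theta(\sqrt T)$.

The intuition is that masking does harm. An element that is not deleted soon gets buried under newer ones, where the two-choice rule cannot see it. If a queue holds $M$ buried elements on average, then an exact renewal equation shows that it is free of them with probability about $1/M$, whereas a uniform placement would give $e^{-M}$. Deletions therefore miss all the buried elements at a rate that is only polynomially small, and each miss adds one to their number.

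Our second main result is that the desired guarantee can be achieved without giving up the MultiQueue's access pattern. In the \emph{exchanging MultiQueue}, the two sampled queues compare their elements at geometrically spaced depths, and swap those that are out of order. At every step, the rank error is at least $r$ with probability $O(e^{-\Omega(r/q)})$. This holds for arbitrary keys, chosen by an adversary that sees the entire state (Theorem~\ref{thm:exchange}). An operation takes $O(\log n)$ expected amortized time when at most $n$ elements are stored (Theorem~\ref{thm:time}).

This scheduler is $O(q\log T)$-relaxed during any $T$ operations with high probability, whichever algorithm drives it. For SSSP on $n$ vertices, a direct analysis gives $n+O(Dq\log(nq))$ vertex scans, where $D\le\lceil d_{\max}/w_{\min}\rceil$ is a depth parameter of the instance (Theorem~\ref{thm:sssp}).

\paragraph{Related Work.}
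The MultiQueue is due to Rihani, Sanders and Dementiev~\cite{RSD}, and descends from the scheme of Karp and Zhang~\cite{KZ}. Alistarh, Kopinsky, Li and Nadiradze~\cite{AKLN} proved the $O(q)$ bound for increasing keys, and showed that the single-choice process diverges at a square-root rate. Their analysis was extended to concurrent executions~\cite{ABKLN} and to a variant based on stealing~\cite{PKNA}. Walzer and Williams~\cite{WW} found the exact stationary law of the deletion-only process, whose mean rank error is $\frac56q-1+\frac1{6q}$. All of these analyses restrict the insertions, so our lower bound contradicts none of them. Other relaxed queues obtain guarantees from a structure shared by all threads~\cite{klsm,spray}, and exact bulk operations are possible with global synchronization~\cite{Sanders}. We know of no earlier scheduler that touches $O(1)$ random queues per operation and has a time-independent rank bound for arbitrary keys.

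Bansal and Kuszmaul~\cite{BK} showed that oblivious deletions defeat greedy two-choice balls-into-bins allocation. That result is similar in spirit to our lower bound, but it concerns a different process and has a different proof. Our argument uses standard ideas from renewal theory~\cite{Feller}.

Moving good elements between local queues is an old heuristic in parallel search; see, for example, the quality equalizing method of Dutt and Mahapatra~\cite{DM}. Our exchange rule is a multi-scale form of this idea. Its analysis uses a two-sided exponential potential in the style of Peres, Talwar and Wieder~\cite{PTW}, summed over all ranks to handle adaptivity. The implementation keeps ordered buckets of unsorted elements, as in lazy search trees~\cite{SW}. The division of SSSP into phases follows~\cite{MS,AKN}.

\section{MultiQueues: The Sequential Model}

A scheduler stores elements with distinct keys, where a smaller key means higher priority. It starts empty, and operations are applied one at a time, as in~\cite{AKLN,WW}. The MultiQueue with $d$ choices has queues $Q_1,\dots,Q_q$, where $q\ge2$, and two operations:
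\begin{enumerate}
\item $Insert(x)$ places $x$ in a uniformly random queue.
\item $Delete()$ samples $d$ queues, and removes and returns the smallest element in their union. If all of them are empty, it \emph{fails}.
\end{enumerate}
Two sampling rules are in use. Under \emph{independent sampling}~\cite{WW,WS}, the $d$ indices are independent and uniform. Under \emph{distinct sampling}~\cite{PKNA}, they form a uniformly random ordered $d$-subset. In that case we assume $q>d$, since $q=d$ gives an exact priority queue. The \emph{standard} MultiQueue has $d=2$ and independent sampling.

\paragraph{Rank and Fairness Properties.}
The \emph{rank error} of a deletion is the number of stored elements smaller than the one returned. Following~\cite{WS}, a failed deletion is treated as returning $+\infty$. An execution is \emph{$k$-relaxed} if all rank errors are below $k$, and no element is the minimum at $k$ consecutive deletions without being returned.

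A \emph{fixed} sequence of operations does not depend on the scheduler's random choices. An \emph{adaptive} adversary chooses each operation knowing the whole past, including the contents of all queues. The random choices for that operation are drawn afterwards.

The following observation says that large keys never influence small ones.

\begin{lemma}\label{lem:restrict}
Fix the operations, the random choices and a key $x$. Form the restricted run by leaving out all elements larger than $x$. The full and restricted runs always hold the same elements of key at most $x$, in the same queues. A deletion fails in the restricted run if and only if, in the full run, it fails or returns an element larger than $x$.
\end{lemma}
\begin{proof}
We use induction on the operations. Insertions preserve the claim. If the queues sampled by a deletion contain an element of key at most $x$, then both runs remove the smallest such element. Otherwise, neither run removes one.
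\end{proof}

\section{Lower Bound on Rank Error}

\subsection{General Definitions}

Fix $d\ge2$ and either sampling rule. In this section, $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

The \emph{alternating workload} consists of rounds $t=1,2,\dots$, where round $t$ performs $Insert(-t)$ and then $Delete()$. We call the element inserted in round $t$ \emph{element $t$}. By Lemma~\ref{lem:restrict}, the elements inserted in a \emph{window} of rounds $(u,v]$ evolve as a fresh run of the workload, and this run depends only on the random choices made in the window.

The large rank errors we exhibit come from failed deletions, but they do not depend on our convention for failures. Suppose the queues are first filled with any number of positive keys. By Lemma~\ref{lem:restrict}, the same deletions then return positive keys when these are available, and their rank errors are at least as large.

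We use the following notation:
\begin{itemize}
\item $N_t$ is the number of elements stored after round $t$, and $X_t$ is the number of them in $Q_1$.
\item $L_t$ is the number of failed deletions in rounds $1,\dots,t$ that sample $Q_1$.
\item $R(t)=\E N_t$, \ $M(t)=\E X_t=R(t)/q$, \ and $f(t)=\Pr[X_t=0]$.
\item $s(t)$ is the probability that element $1$ is still stored after round $t$.
\end{itemize}
The count $N_t$ equals the number of failures so far, so it is nondecreasing. Element $u$ is stored after round $t$ with probability $s(t-u+1)$. Hence
\begin{equation}\label{eq:conserve}
R(t)=\sum_{a=1}^t s(a),\qquad s(t)=\Pr[\text{the deletion in round $t$ fails}].
\end{equation}
Since $s$ is nonincreasing, so is $M(t)/t$. The function $f$ is also nonincreasing, because the window $(1,t+1]$ contributes a copy of $X_t$ to $X_{t+1}$. A given queue escapes $q$ deletions unsampled with probability $(1-1/q)^{dq}$ or $(1-d/q)^q$, according to the sampling rule. Therefore
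\begin{equation}\label{eq:base}
c\le s(q)\le M(q)\le1 .
\end{equation}
Finally, let $\rho(e)$ be the probability that a deletion fails when exactly $e$ queues are empty. Then
\begin{equation}\label{eq:rho}
\rho(e)=(e/q)^d\ \text{ (independent)},\qquad
\rho(e)\ge\big((e-d)^+/q\big)^d\ \text{ (distinct)}.
\end{equation}

\subsection{Analysis}

The queues are not independent of each other. Nevertheless, each one satisfies an exact renewal equation.

\begin{lemma}\label{lem:renewal}
For every $t\ge0$,
\begin{equation}\label{eq:renewal}
1-f(t)=\frac1q\sum_{u=1}^t f(u-1)\,s(t-u+1).
\end{equation}
Moreover, after $t$ rounds followed by $h$ further deletions, $Q_1$ is empty with probability at least $x/(1+x)$, where $x=hf(t)/q$.
\end{lemma}
\begin{proof}
Run $t$ rounds and then $h\ge0$ deletions. Let $p$ be the probability that $Q_1$ ends empty. If it does not, it has a unique oldest element. While element $u$ is in $Q_1$, no older element can leave $Q_1$. Thus $u$ is the oldest element of $Q_1$ at the end if and only if
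\begin{enumerate}
\item[(a)] $Q_1$ is empty after round $u-1$, and
\item[(b)] element $u$ is placed in $Q_1$ and survives to the end.
\end{enumerate}
Event (a) depends only on the choices made before round $u$. By Lemma~\ref{lem:restrict}, event (b) depends only on the remaining choices. Let $\sigma_u$ be the probability that element $u$ survives to the end. By symmetry, (b) has probability $\sigma_u/q$, so
\[
1-p=\frac1q\sum_{u=1}^t f(u-1)\,\sigma_u .
\]
For $h=0$ this is~\eqref{eq:renewal}. Subtracting it from~\eqref{eq:renewal} gives
\[
p-f(t)=\frac1q\sum_{u=1}^t f(u-1)\big(s(t-u+1)-\sigma_u\big).
\]
The differences in parentheses are nonnegative, and they sum to the expected number of elements removed by the last $h$ deletions. Such a deletion fails only if its first sampled queue is empty. This has probability at most $p$, since the queues only shrink during these deletions. As $f(u-1)\ge f(t)$, we get $p\ge f(t)h(1-p)/q$, which proves the claim.
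\end{proof}

We will use the Paley--Zygmund inequality in the form $\Pr[Y\ge\E Y/2]\ge(\E Y)^2/(4\E Y^2)$, for $Y\ge0$.

\begin{lemma}\label{lem:moments}
For all integers $t,j\ge1$,
\[
M(\lfloor t/j\rfloor)^j\le\E\binom{X_t}{j}\le M(t)^j,
\qquad M(t)\le\E L_t\le dM(t).
\]
There is a constant $c_0>0$ such that $\Pr[Y\ge\E Y/2]\ge c_0$ for all $t\ge q$ and all $Y\in\{X_t,L_t,N_t\}$.
\end{lemma}
\begin{proof}
Let $u_1<\dots<u_j\le t$, and put $u_{j+1}=t+1$. The elements $u_1,\dots,u_j$ are all in $Q_1$ after round $t$ exactly when each $u_i$ is placed in $Q_1$ and survives round $u_{i+1}-1$. Indeed, for $i<j$, element $u_{i+1}$ shields element $u_i$ from then on. These $j$ events depend on disjoint windows. Hence
\[
\E\binom{X_t}{j}=\sum_{\substack{a_1,\dots,a_j\ge1\\ a_1+\dots+a_j\le t}}\ \prod_{i=1}^j\frac{s(a_i)}q ,
\]
which gives the first pair of bounds. The second pair follows by symmetry, since each failed deletion samples between $1$ and $d$ queues.

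Now let $Y$ be $L_t$ or $N_t$, and write $Y=\sum_u I_u$, where $I_u$ indicates that round $u$ is counted. A deletion after round $u$ that fails in the full run also fails in the run of the window $(u,t]$, which is independent of $I_u$. Thus $\E[I_u\sum_{v>u}I_v]\le\E I_u\cdot\E Y$, and so $\E\binom Y2\le(\E Y)^2$. We have already shown this inequality for $Y=X_t$. In all three cases $\E Y^2\le2(\E Y)^2+\E Y$, and $\E Y\ge c$ by~\eqref{eq:base}. The Paley--Zygmund inequality completes the proof.
\end{proof}

Next, we show that at every scale $M$ grows polynomially, but slower than linearly.

\begin{lemma}\label{lem:growth}
There are constants $\gamma\in(0,1)$, $c>0$ and $j\in\mathbb N$ such that, for all $t\ge q$,
\[
M(2t)\le2^\gamma M(t)\qquad\text{and}\qquad M(2jt)\ge(1+c)M(t).
\]
\end{lemma}
\begin{proof}
Run $2t$ rounds, and call the elements stored after round $t$ \emph{old}. Let $x_i$ be the number of old elements in $Q_i$. Let $l_i$ be the number of deletions that fail in the run of the window $(t,2t]$ and sample $Q_i$. Then $x_i$ and $l_i$ are independent copies of $X_t$ and $L_t$.

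Only those $l_i$ deletions can remove old elements from $Q_i$, so at least $(x_i-l_i)^+$ old elements stay there. On the other hand, at least $\min(x_i,l_i)$ of those deletions remove an old element from some queue: either all of them do, or one of them finds that $Q_i$ has already lost all its old elements. Each deletion is counted for at most $d$ queues. The window itself contributes $M(t)$ to $M(2t)$, and therefore
\begin{equation}\label{eq:double}
M(t)+\E(x_1-l_1)^+\le M(2t)\le2M(t)-\tfrac1d\,\E\min(x_1,l_1).
\end{equation}
By Lemma~\ref{lem:moments}, $\E\min(x_1,l_1)\ge c_0^2M(t)/2$. This proves the first claim.

For the second claim, let $j=11(d+1)$, $X=X_{jt}$ and $\mu=M(jt)$. We may assume $\mu\le2M(t)$, as otherwise we are done. Put $Y=\binom Xj$. Lemma~\ref{lem:moments} gives $\E Y\ge(\mu/2)^j$. It also gives $\E Y^2\le\E X^{2j}\le C\mu^{2j}$, because $X^{2j}$ is a fixed linear combination of $\binom X1,\dots,\binom X{2j}$ and $\mu\ge c$. Hence, with probability at least $c$,
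\[
(eX/j)^j\ge Y\ge(\mu/4)^j ,
\]
and in that case $X\ge(d+1)\mu$. Apply~\eqref{eq:double} at time $jt$, and use Jensen's inequality in the variable $l_1$. We obtain $M(2jt)\ge\mu+\E(X-d\mu)^+\ge(1+c)\mu$.
\end{proof}

The next lemma shows that a queue is empty far more often than its mean size suggests.

\begin{lemma}\label{lem:empty}
For all $t\ge q$, we have $f(t)\ge c/M(t)$.
\end{lemma}
\begin{proof}
Let $F(v)=\sum_{u=0}^{v-1}f(u)$, and let $v=At$ for an integer constant $A$ chosen below. Summing~\eqref{eq:renewal} over times $0,\dots,v-1$ gives $v-F(v)\le F(v)M(v)$. By~\eqref{eq:base},
\begin{equation}\label{eq:F}
F(v)\ge\frac v{1+M(v)}\ge\frac{cv}{M(v)} .
\end{equation}
Since $f$ is nonincreasing, \eqref{eq:renewal} also gives $f(u)\le1/(1+M(u))$ for all $u$.

By Lemma~\ref{lem:growth}, $M(v)\le2(v/u)^\gamma M(u)$ for $q\le u\le v$. Together with $M(q)\le1$ and $M(u+1)\le1+M(u)$, this implies
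\[
M(v)\le2\Big(\frac v{u+1}\Big)^\gamma\big(1+M(u)\big)\qquad(0\le u<v).
\]
Consequently,
\[
F(t)\le\frac{2v^\gamma}{M(v)}\sum_{u=1}^t u^{-\gamma}
\le\frac{2A^{\gamma-1}}{1-\gamma}\cdot\frac v{M(v)} .
\]
By~\eqref{eq:F}, we can choose $A$ so that $F(t)\le F(v)/2$. Then $vf(t)\ge F(v)-F(t)\ge cv/M(v)$. The claim follows from $M(v)\le AM(t)$.
\end{proof}

\begin{lemma}\label{lem:size}
There is a constant $\kappa>0$ such that $R(t)\ge cB(t)$ for all $t\ge q$, where
\[
B(t)=
\begin{cases}
\max\big\{q\,(t/q)^{1/(d+1)},\ \sqrt{t\,q^{2-d}}\,\big\}&\text{(independent)},\\[4pt]
q\cdot\max\big\{(t/q)^\kappa,\ \min\{q,(t/q)^{1/(d+1)}\}\big\}&\text{(distinct)}.
\end{cases}
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:conserve}, $M(t)\ge(t/q)\,s(t+1)$. Moreover $s(t+1)=\E\rho(e)$, where $e$ is the number of empty queues just after the insertion of round $t+1$. Note that $\E e=(q-1)f(t)\ge qf(t)/2$.

For independent sampling, Jensen's inequality and the bound $e^d\ge e$ give
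\[
s(t+1)\ge\max\big\{(f(t)/2)^d,\ q^{1-d}f(t)/2\big\}.
\]
By Lemma~\ref{lem:empty}, it follows that $M(t)^{d+1}\ge ct/q$ and $M(t)^2\ge ct/q^d$, as required.

For distinct sampling, suppose first that $f(t)<4d/q$. Then $M(t)\ge cq$ by Lemma~\ref{lem:empty}. Otherwise, \eqref{eq:rho} and Jensen's inequality give $s(t+1)\ge(f(t)/4)^d$, so again $M(t)^{d+1}\ge ct/q$. Finally, iterating the second inequality of Lemma~\ref{lem:growth} from~\eqref{eq:base} gives $M(t)\ge c(t/q)^\kappa$.
\end{proof}

The $j$-th failed deletion has rank error $j$, so we already know that large errors occur somewhere in the run. We now force one at a prescribed step.

\begin{theorem}\label{thm:lower}
For every $d\ge2$ there are constants $c,C>0$ such that the following holds under either sampling rule. For all $q$ and all $T\ge Cq$, there is a fixed sequence of at most $T$ operations whose last operation is a deletion with rank error at least $cB(T)$, with probability at least $c$. The sequence consists of rounds of the alternating workload, followed by deletions.

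In particular, for the standard MultiQueue the expected rank error of this deletion is $\Omega(q^{2/3}T^{1/3}+\sqrt T)$.
\end{theorem}
\begin{proof}
Let $t=\lfloor T/4\rfloor$ and $R=R(t)\le t$. By Lemma~\ref{lem:size}, it suffices to obtain an error of $cR$. By choosing $C$ large, we may assume that $t/q$ and $R$ exceed any given constant.

Let $g$ be an integer constant, to be fixed shortly. The first $t$ rounds contain $g$ disjoint windows of length $\lfloor t/g\rfloor\ge q$. Their runs are independent, and each ends with at least $R/(2g)$ elements in expectation. Since $N$ is nondecreasing, $N_t$ is at least the final size of each of these runs. By Lemma~\ref{lem:moments}, the event $G=\{N_t\ge R/(4g)\}$ has probability at least $1-(1-c_0)^g$.

Now perform $h=\lfloor R/(8g)\rfloor$ further deletions, and let $e$ be the number of queues that are then empty. By Lemmas~\ref{lem:renewal} and~\ref{lem:empty}, $\E e\ge c_1q/g$, where $c_1>0$ does not depend on $g$. Fix $g$ so that $(1-c_0)^g\le c_1/(2g)$, and put $\delta=c_1/(2g)$. Then $\E[e\mathbf 1_G]\ge\delta q$.

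Perform one more deletion. If $G$ holds and this deletion fails, its rank error is at least $R/(8g)$. This event has probability $\E\rho(e\mathbf 1_G)$. By~\eqref{eq:rho} and Jensen's inequality, that is at least $\delta^d$ for independent sampling, and at least $(\delta/2)^d$ for distinct sampling with $q\ge2d/\delta$.

It remains to treat distinct sampling with $d<q<2d/\delta$. Here $\beta=1/\binom qd$ is at least a constant. By Lemma~\ref{lem:growth}, there is a constant $J$ with $R(\lceil t/J\rceil)\le\beta R/20$. Let $\tau$ be the round of the $\lceil R/2\rceil$-th failure, and let $P$ be the set of queues sampled in that round. By Lemma~\ref{lem:moments}, $\Pr[\tau\le t]\ge c_0$. So there is a fixed $t'\le t$ such that $0\le t'-\tau<\lceil t/J\rceil$ with probability at least $c_0/J$. We run $t'$ rounds and then $\lfloor R/4\rfloor+1$ deletions.

Condition on a history up to round $\tau$ for which this event holds. The queues in $P$ are empty after round $\tau$, so after round $t'$ they hold only elements of the window $(\tau,t']$. By Markov's inequality, there are at most $\beta R/10$ such elements with probability at least $1/2$. Each of the next $\lfloor R/4\rfloor$ deletions samples exactly $P$ with probability $\beta$. By Chebyshev's inequality, with probability at least $1/2$ at least $\beta R/10$ of them do so, and this empties $P$. The last deletion then samples $P$ with probability $\beta$, and fails while at least $R/4$ elements are stored.
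\end{proof}

Even without the final deletions, the errors have a heavy tail. This is in contrast to the exponential tail of the deletion-only process~\cite{WW}.

\begin{corollary}
Run the standard MultiQueue for $t$ rounds of the alternating workload. If $r\ge q$ and $t\ge C\min\{r^3/q^2,r^2\}$, then the expected fraction of deletions with rank error at least $r$ is $\Omega(q^2/r^2+1/r)$. In particular, for fixed $q$, the expected average rank error is $\Omega(\log t)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:size}, $R(a)\ge2r$ for some $a=O(\min\{r^3/q^2,r^2\})$. In the run of a window of length $a$, the $j$-th failure has rank error at least $j$ in the full run. So each of $\lfloor t/a\rfloor$ disjoint windows contains, in expectation, at least $R(a)-r\ge r$ deletions with error at least $r$. This gives a fraction $\Omega(r/a)$. The last claim follows by summing over $q\le r\le\sqrt{t/C}$.
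\end{proof}

\section{Upper Bound on Rank Error}

We now show that no fixed sequence gives a faster growth in $T$ than the one above. We use the Efron--Stein inequality~\cite{Steele}: if $Y$ is a function of independent variables, and $Y^{(u)}$ is its value when the $u$-th variable is resampled, then $\Var Y\le\frac12\sum_u\E(Y-Y^{(u)})^2$.

\begin{lemma}\label{lem:lipschitz}
View a state as a set of (element, queue) pairs. In a fixed sequence, changing the random choices of one operation changes each later state by at most two pairs.
\end{lemma}
\begin{proof}
Suppose that one state equals another plus one extra pair, and apply the same operation to both, with the same random choices. If the larger state does not lose the extra pair, then both states change in the same way. If it does, then the smaller state loses at most one pair. In either case, the larger state still equals the smaller plus at most one pair. Hence omitting one operation changes each later state by at most one pair. Now compare both runs with the run that omits the operation in question.
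\end{proof}

\begin{theorem}\label{thm:upper}
For every $d\ge1$, either sampling rule, and every fixed sequence of $T$ operations, each deletion has expected rank error $O(\sqrt{qT})$. Hence, for fixed $q,d\ge2$ and independent sampling, the worst-case expected rank error is $\Theta(\sqrt T)$.
\end{theorem}
\begin{proof}
Fix a deletion, and let $x_1<\dots<x_m$ be the keys inserted before it. Let $Y_i(r)$ be the number of the keys $x_1,\dots,x_r$ that are in $Q_i$ just before the deletion. Put $Y(r)=\sum_iY_i(r)$ and $\mu(r)=\E Y(r)$. By Lemma~\ref{lem:lipschitz} and the Efron--Stein inequality, $\Var Y(r)\le2T$ and $\sum_i\Var Y_i(r)\le2T$. By symmetry, $Y_i(r)$ has mean $\mu(r)/q$ and variance at most $2T/q$. Chebyshev's inequality gives
\[
\Pr[Y_i(r)=0]\le2qT/\mu(r)^2 .
\]

Let $\Lambda=\sqrt{qT}$. If $\mu(m)<\Lambda$, we are done. Otherwise, let $J$ be maximal with $\mu(m)\ge2^J\Lambda$. For $0\le j\le J$, let $r_j$ be the least $r$ with $\mu(r)\ge2^j\Lambda$, and put $r_{J+1}=m$. Then $\mu(r_j)\le2^j\Lambda+1$ for all $j\le J+1$. Let $A_j$ be the event that $Y_i(r_j)=0$ for the first sampled queue $Q_i$. We have $\Pr[A_j]\le2\cdot4^{-j}$ for $j\le J$.

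By considering the largest $j\le J$ for which $A_j$ holds, we see that the rank error is at most $Y(r_0)+\sum_{j\le J}Y(r_{j+1})\mathbf 1_{A_j}$. By the Cauchy--Schwarz inequality,
\[
\E\big[Y(r_{j+1})\mathbf 1_{A_j}\big]\le\mu(r_{j+1})\Pr[A_j]+\sqrt{2T\Pr[A_j]}=O(2^{-j}\Lambda).
\]
Summing over $j$ proves the upper bound. The matching lower bound is Theorem~\ref{thm:lower}.
\end{proof}

\section{The Exchanging MultiQueue}

\subsection{General Definitions}

The lower bound relies on imbalance hidden below the tops of the queues. We remove it by balancing the sampled queues at all depths at once. From here on, all implicit constants are absolute.

Let $\alpha=1/400$ and $K=2500$. Define \emph{checkpoints} $k_m$ and intervals $J_m$ by
\[
k_1=1,\qquad k_{m+1}=k_m+2+\lfloor k_m/K\rfloor,\qquad J_m=\{k_m,\dots,k_{m+1}-1\}.
\]
Think of each queue as sorted in increasing order and padded with copies of $+\infty$. A \emph{representative} of $J_m$ in a queue is any entry whose position lies in $J_m$.

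Every operation draws two independent uniform indices $i$ and $j$, and performs two steps:
\begin{enumerate}
\item \emph{Exchange} (skipped if $i=j$). For each $m\ge1$, take a representative $x_m$ of $J_{m+1}$ in $Q_i$ and a representative $y_m$ of $J_m$ in $Q_j$. Simultaneously for all $m$ with $x_m<y_m$, move $x_m$ to $Q_j$, and move $y_m$ to $Q_i$ if it is finite.
\item \emph{Update.} An insertion adds its element to $Q_i$. A deletion removes and returns the minimum of $Q_i\cup Q_j$, and fails if there is none.
\end{enumerate}

Consider a state with $n$ elements. Let $N_\ell(r)$ be the number of the $r$ smallest stored elements that lie in $Q_\ell$, with $N_\ell(r)=|Q_\ell|$ for $r>n$. The \emph{slack} $Z_\ell$ of $Q_\ell$ is the least $z\ge0$ such that
\begin{equation}\label{eq:slack}
\frac r{4q}-z\le N_\ell(r)\le\frac{4r}q+z\qquad\text{for all }0\le r\le n.
\end{equation}
Thus a queue with small slack holds its fair share of every prefix, up to constants.

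\subsection{Analysis}

At every threshold, an exchange can only move elements from the richer queue to the poorer one.

\begin{lemma}\label{lem:transfer}
Fix $r$, and let $a=N_i(r)$ and $b=N_j(r)$. The exchange replaces $(a,b)$ by $(a-\tau,b+\tau)$, where:
\begin{enumerate}
\item $\tau$ is nonnegative and at most the number of checkpoints in $[b+2,a]$. In particular, $\tau\le(a-b)^+/2$.
\item If $a\ge2K$ and $b\le2a/3$, then $\tau\ge1/\alpha$.
\end{enumerate}
Consequently, neither $e^{\alpha a}+e^{\alpha b}$ nor $e^{-\alpha a}+e^{-\alpha b}$ increases. Under the hypothesis of part 2, they decrease by at least $e^{\alpha a}/3$ and $e^{-\alpha b}/3$, respectively.
\end{lemma}
\begin{proof}
We may assume $i\ne j$. Let $z$ be a threshold that separates the $r$ smallest elements from the rest. The net number of these elements moved from $Q_i$ to $Q_j$ is $\tau=|\{m:x_m\le z<y_m\}|$. For any such $m$, we have $k_{m+1}\le a$ and $k_{m+1}-1>b$. Since checkpoints are at least $2$ apart, part 1 follows.

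Conversely, $m$ is counted whenever $b<k_m$ and $k_{m+2}\le a$. Under the hypothesis of part 2, the gap after any checkpoint $k_m\le a$ is at most $2+a/K\le2a/K$. So $(b,a]$ contains at least $K/6-1$ checkpoints, and $\tau\ge K/6-3\ge1/\alpha$.

The sum $e^{\alpha a}+e^{\alpha b}$ decreases by $(1-e^{-\alpha\tau})(e^{\alpha a}-e^{\alpha(b+\tau)})$. By part 1, this is at least $(1-e^{-\alpha\tau})^2e^{\alpha a}$. Similarly, the other sum decreases by at least $(1-e^{-\alpha\tau})^2e^{-\alpha b}$. Finally, $(1-1/e)^2>1/3$.
\end{proof}

An adaptive adversary can decide which threshold will matter after seeing the state. We therefore use a potential that covers all ranks. Let
\[
u_\ell(r)=e^{\alpha(N_\ell(r)-4r/q)},\qquad
v_\ell(r)=e^{\alpha(r/(4q)-N_\ell(r))},
\]
\[
\Psi_\ell=\sum_{r=0}^\infty u_\ell(r)+\sum_{r=0}^n v_\ell(r),\qquad
\Psi=\sum_{\ell=1}^q\Psi_\ell .
\]
Write $U(r)=\sum_\ell u_\ell(r)$ and $V(r)=\sum_\ell v_\ell(r)$. Let $U$ and $V$ be their sums over the ranges above, so that $\Psi=U+V$.

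\begin{lemma}\label{lem:drop}
From any state, the exchange step decreases $\Psi$ by at least $\Psi/(30q)-O(q)$ in expectation.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:transfer}, no $U(r)$ or $V(r)$ increases, so we may count only favorable choices of $(i,j)$. For a given $r$, write $\lambda=r/q$.

Call $\ell$ \emph{heavy} at $r$ if $N_\ell(r)\ge\max\{3\lambda,2K\}$. For any other $\ell$ we have $u_\ell(r)\le e^{2\alpha K-\alpha\lambda}$, and these terms sum to $O(q^2)$ over all $\ell$ and $r$. At least half of the queues have $N_j(r)\le2\lambda$. If $i$ is heavy and $j$ is such a queue, then $U(r)$ decreases by at least $u_i(r)/3$. Hence $U$ decreases by at least $(U-O(q^2))/(6q)$ in expectation.

We turn to $V$. The terms with $\lambda<4K$ sum to $O(q^2)$, so let $r\le n$ satisfy $\lambda\ge4K$. Call $\ell$ \emph{poor} if $N_\ell(r)\le\lambda/3$, and \emph{rich} if $N_\ell(r)\ge\lambda/2$. If $\ell$ is not poor, then $v_\ell(r)\le e^{-\alpha\lambda/12}$, and these terms also sum to $O(q^2)$. Let $x$ be the fraction of rich queues. There are two cases.

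Suppose that $x\ge1/10$. If $i$ is rich and $j$ is poor, then $V(r)$ decreases by at least $v_j(r)/3$. Its expected decrease is therefore at least $\frac1{30q}\sum_{\ell\text{ poor}}v_\ell(r)$.

Suppose that $x<1/10$. The rich queues hold more than $r/2$ of the $r$ smallest elements, so $x>0$. Jensen's inequality gives
\[
U(r)\ge qx\,e^{\alpha\lambda(1/(2x)-4)}\ge\frac q{10}\,e^{\alpha\lambda}\ge q\,e^{\alpha\lambda/4}\ge V(r).
\]
Here we used $\alpha\lambda\ge25$, which also makes $xe^{\alpha\lambda/(2x)}$ decreasing on $(0,1/10]$. So the ranks in this case contribute at most $U$ to $V$.

Altogether, the expected decrease of $\Psi$ is at least
\[
\frac{U}{6q}+\frac{V-U}{30q}-O(q)\ge\frac\Psi{30q}-O(q).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:exchange}
There is an absolute constant $C$ such that, against any adaptive adversary and after any fixed number of operations, the exchanging MultiQueue satisfies
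\begin{equation}\label{eq:moment}
\frac1q\sum_{\ell=1}^q\E\,e^{\alpha Z_\ell}\le C .
\end{equation}
Consequently, for all $t$ and $r$,
\[
\Pr[\text{operation $t$ is a deletion with rank error at least }r]\le Ce^{-\alpha r/(4q)} .
\]
In particular, the expected rank error at every step is $O(q)$. For every $T\ge2$, the first $T$ operations are $O(q\log T)$-relaxed with probability at least $1-1/T$.
\end{theorem}
\begin{proof}
Condition on the past and on the adversary's next operation. We mark quantities after the exchange with one prime, and quantities after the update with two. If the update does not modify $Q_\ell$, then
\begin{align*}
N'_\ell(r-1)&\le N''_\ell(r)\le N'_\ell(r)&&\text{for an insertion and $r\ge1$},\\
N'_\ell(r)&\le N''_\ell(r)\le N'_\ell(r+1)&&\text{for a deletion}.
\end{align*}
Comparing the sums term by term gives $\Psi''_\ell\le1+e^{4\alpha/q}\Psi'_\ell$. The $1$ accounts for the term $v''_\ell(0)$ after an insertion. For the modified queue, the displayed bounds are off by at most one, which costs a further factor of $e^\alpha$. That queue is $Q_i$ or $Q_j$, and $\Psi'_i+\Psi'_j\le\Psi_i+\Psi_j$ by Lemma~\ref{lem:transfer}. Hence
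\[
\Psi''\le q+e^{4\alpha/q}\big(\Psi'+(e^\alpha-1)(\Psi_i+\Psi_j)\big).
\]
The indices $i$ and $j$ are uniform, and $4\alpha+2(e^\alpha-1)<1/60$. By Lemma~\ref{lem:drop},
\[
\E\Psi''\le e^{4\alpha/q}\Big(1-\frac1{30q}+\frac{2(e^\alpha-1)}q\Big)\Psi+O(q)
\le e^{-1/(60q)}\Psi+O(q).
\]
The empty state has $\Psi=O(q^2)$. By induction, $\E\Psi=O(q^2)$ at all times.

To deduce~\eqref{eq:moment}, we show that $\Psi_\ell\ge qe^{\alpha(Z_\ell-5)}$, by exhibiting $q$ terms that are each at least $e^{\alpha(Z_\ell-5)}$. If $Z_\ell<1$, take $u_\ell(0),\dots,u_\ell(q-1)$. Otherwise, one side of~\eqref{eq:slack} is tight at some $r$. If it is the upper side, take $u_\ell(r),\dots,u_\ell(r+q-1)$. If it is the lower side, then $r\ge4q$, and we take $v_\ell(r-q+1),\dots,v_\ell(r)$.

The exchange does not change $Q_i\cup Q_j$. So if a deletion has rank error at least an integer $r$, then before the operation we had $r\le n$ and $N_i(r)=0$, and hence $Z_i\ge r/(4q)$. The tail bound now follows from~\eqref{eq:moment} and Markov's inequality. Finally, each deletion returns the current minimum with conditional probability at least $1/q$. So any given $k$ consecutive deletions all miss the minimum with probability at most $e^{-k/q}$. A union bound over the first $T$ operations gives the last claim.
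\end{proof}

The order $q$ is optimal for deletions that look at two independent uniform queues. If at least $q$ elements are stored, the $\lfloor q/2\rfloor$ smallest occupy at most half of the queues, so both samples miss them with probability at least $1/4$.

\subsection{Running Time}

With balanced search trees, an operation takes $O(\log^2n)$ time in the worst case. The freedom to choose representatives lets us match the logarithmic cost of the ordinary MultiQueue.

\begin{theorem}\label{thm:time}
The exchanging MultiQueue has a comparison-based implementation in which each operation accesses only $Q_i$ and $Q_j$. Against any adaptive adversary that stores at most $n\ge2$ elements, $T$ operations take $O(T\log n)$ expected time.
\end{theorem}
\begin{proof}
Store each queue as a list of nonempty \emph{buckets}, which are separated by stored keys and are internally unsorted. Each bucket records its size. For a bucket $B$, let $p(B)$ be the number of elements in earlier buckets, and let $c(B)=1+p(B)/(4K)$ be its \emph{capacity}. We maintain two invariants: $|B|\le c(B)$, and $|B|+|B'|>c(B)/2$ whenever $B'$ follows $B$. The second implies that there are $O(\log n)$ buckets. The first implies that the initial bucket holds only the minimum.

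If a queue has fewer than $k_{m+1}-1$ elements, we use $+\infty$ as its representative of $J_m$. Otherwise, consider the first bucket that starts at position $k_m$ or later. By the first invariant, it starts by position $k_m+k_m/(4K)$ and ends by position $k_m+3k_m/(4K)$. So it lies within $J_m$, and any of its elements is a representative. One scan therefore finds all the representatives, in sorted order. A second scan, against the separators, puts the moved elements into their new buckets. The update step takes one more scan. Each scan costs $O(\log n)$.

We restore the invariants after each of the two steps. We discard empty buckets, and recursively split overfull ones at the median, using linear-time selection. Then, from left to right, we let each bucket $B$ absorb its successor as long as their combined size is at most $c(B)/2$. Each merge takes constant time, so it remains to pay for the splits.

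Let $\Delta=1+\max_r\tau$, with $\tau$ as in Lemma~\ref{lem:transfer}. A step changes the number of elements below any separator by at most $\Delta$. Hence it raises the potential $\sum_B(|B|-c(B)/2)^+$ by $O(\Delta\log n)$, and it leaves every bucket with $|B|\le c(B)+3\Delta$. Fully splitting an overfull bucket therefore costs $O(c(B)+\Delta^2)$. Its first split lowers the potential by at least $\min\{\lfloor|B|/2\rfloor,c(B)/2\}\ge c(B)/3$. No split or merge raises the potential. The amortized cost of the operation is thus $O(\Delta^2\log n)$.

By~\eqref{eq:slack}, the counts $a=N_i(r)$ and $b=N_j(r)$ satisfy $a\le16(b+Z_j)+Z_i$. Since $k_{m+1}\ge(1+1/K)k_m$, the interval $[b+2,a]$ contains $O(1+\log(1+Z_i+Z_j))$ checkpoints. By Lemma~\ref{lem:transfer} and~\eqref{eq:moment}, we conclude that $\E\Delta^2=O(1)$.
\end{proof}

\section{Analyzing SSSP under the Exchanging MultiQueue}

\paragraph{Preliminaries.}
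Consider a simple directed graph with $n$ vertices and positive edge weights, in which every vertex is reachable from a source $s$. Let $\delta(v)$ be the distance from $s$ to $v$. Relaxed Dijkstra keeps tentative distances $dist[v]$, which are initially infinite except for $dist[s]=0$. It starts by inserting the entry $(s,0)$.

While the scheduler is nonempty, the algorithm calls $Delete()$. If it obtains an entry $(v,x)$ with $x=dist[v]$, it \emph{scans} $v$: for each edge $(v,u)$ with $x+w(v,u)<dist[u]$, it sets $dist[u]=x+w(v,u)$ and inserts $(u,dist[u])$. Other entries are discarded. Entries are ordered by their second component, with ties broken by a fixed rule. Exact Dijkstra performs $n$ scans.

Let the \emph{depth} $D$ be the least integer for which there are thresholds $0=\theta_0<\dots<\theta_D$, with $\theta_D\ge d_{\max}$, that have the following property. Every vertex $v$ with $\theta_{b-1}<\delta(v)\le\theta_b$ has an immediate predecessor $u$ on some shortest path with $\delta(u)\le\theta_{b-1}$. The choice $\theta_b=b\,w_{\min}$ shows that $D\le\lceil d_{\max}/w_{\min}\rceil$. Taking all the distinct distances shows that $D<n$.

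\paragraph{Analysis.}
The insertions now depend on earlier outputs of the scheduler, so we need the adaptive guarantee of Theorem~\ref{thm:exchange}.

\begin{theorem}\label{thm:sssp}
With probability at least $1-1/(nq)$, relaxed Dijkstra with the exchanging MultiQueue performs $n+O(Dq\log(nq))$ scans.
\end{theorem}
\begin{proof}
Assume $n\ge2$. Divide the iterations into phases $0,\dots,D$. In phase $b$, call an entry \emph{small} if its key is at most $\theta_b$. The phase ends as soon as no small entry is stored between two iterations.

We claim that, at the start of phase $b$, every vertex with $\delta(v)\le\theta_b$ has $dist[v]=\delta(v)$. This is clear for $b=0$. If it holds for $b$, then no further small entry is ever inserted, and by the end of the phase all these vertices have been scanned at their true distances. The choice of the thresholds then gives the claim for $b+1$.

Call a deletion \emph{wasted} if it does not return a small entry. Any other deletion leads to a scan only at the true distance, which happens once per vertex. No scans occur after phase $D$. So it suffices to show that each phase has $O(q\log(nq))$ wasted deletions.

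Let $T=(nq)^A$ for a large constant $A$. By~\eqref{eq:moment} and a union bound, there is $z=O(A\log(nq))$ such that, with probability at least $1-1/(2nq)$, all slacks stay at most $z$ during the first $T$ operations. Call this event $G$.

Fix a phase. Let $a_\ell$ be the number of small entries in $Q_\ell$, and put $H=\sum_\ell(2^{a_\ell}-1)$. By Lemma~\ref{lem:transfer} and convexity, $H$ never increases during the phase. Suppose that $H>q2^{17z}$ and that all slacks are at most $z$. Then some $a_\ell$ exceeds $17z$. By~\eqref{eq:slack}, there are more than $4qz$ small entries, and so every queue contains one. In this case no deletion is wasted.

Now start from the first moment of the phase at which $H\le q2^{17z}$, and let $W$ count the wasted deletions from that moment on. Consider a deletion made when a fraction $\eta$ of the queues have no small entry. It is wasted with probability $\eta^2$, and then $H$ does not change. For each $\ell$ with $a_\ell>0$, it pairs $Q_\ell$ with a queue that has no small entry with probability $2\eta/q$. In that case the two queues end with $a_\ell-1$ small entries in total, so their contribution to $H$ falls to at most $2^{a_\ell-1}-1$, which is less than half of its previous value. Thus $H$ decreases by at least $\eta H/q$ in expectation.

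Since $\eta^2\le\eta$, the process $H(1+1/q)^W$ is a nonnegative supermartingale. We have $H\ge1$ at every wasted deletion, so the maximal inequality gives
\[
\Pr[W\text{ reaches }w]\le q\,2^{17z}(1+1/q)^{-w}.
\]
For some $w=O(Aq\log(nq))$, this is at most $1/(2n^2q)$.

Hence, with probability at least $1-1/(nq)$, the event $G$ holds and no phase has more than $w$ wasted deletions among the first $T$ operations. On this event, those operations include at most $n+(D+1)w$ scans, each with at most $n$ insertions. Every deletion that is not wasted removes an inserted entry. So at most $O(n^2w)$ of the first $T$ operations belong to phases $0,\dots,D$. For large $A$ this is less than $T$. Therefore all phases end within the first $T$ operations, and the bound follows.
\end{proof}

\paragraph{Discussion.}
The bound of~\cite{AKN} is $n+O(k^2d_{\max}/w_{\min})$, for a scheduler that is assumed to be $k$-relaxed and to support $DecreaseKey$. Theorem~\ref{thm:sssp} concerns a concrete scheduler, needs no $DecreaseKey$, and has an overhead that is nearly linear in $q$. Our lower bound shows that the ordinary MultiQueue cannot be assumed to be $k$-relaxed in general, for any $k$ that depends only on $q$. It does not show that Dijkstra's algorithm itself produces bad sequences for the ordinary MultiQueue.

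\section{Conclusion}

The MultiQueue has no rank guarantee that is independent of the length of the execution: for fixed $q$, its worst-case expected rank error is $\Theta(\sqrt T)$. Exchanging a few elements between the two sampled queues restores the $O(q)$ guarantee for all workloads, including adaptive ones, at logarithmic cost per operation.

Several questions remain. The dependence on $q$ lies between $q^{2/3}T^{1/3}+\sqrt T$ and $\sqrt{qT}$, and we do not know the exact exponent of $T$ for distinct sampling. The constants in our exchange rule are large, and we have not evaluated it experimentally. Finally, our positive results treat operations as atomic, and it would be useful to extend them to asynchronous executions, as~\cite{ABKLN} did for increasing keys.

\end{document}
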